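\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bond}{\mathfrak{b}}
\newcommand{\lsleq}{\trianglelefteq}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\wt}{\widetilde}
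\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}

\title{LS algebras and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex projective variety is rationally connected if its coordinate ring is an LS (Lakshmibai--Seshadri) algebra with irreducible strata. No group action is assumed, and the result covers algebras with straightening laws with irreducible strata and balanced Seshadri stratifications of LS-type. Such a variety need not be rational, but it carries a pencil of uniruled divisors, so that no smooth quartic threefold has a standard monomial theory of this kind. General Seshadri stratifications behave differently: we construct a normal and balanced one on a smooth threefold of Kodaira dimension zero.
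\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Schubert varieties to arbitrary varieties}
Standard monomial theory was created for Grassmannians and Schubert varieties. It has since been axiomatized by algebras with straightening laws \cite{DEP}, \cite{Eis}, by LS algebras \cite{Chi}, and by normal Seshadri stratifications \cite{CFL2}. Chiriv\`\i, Fang and Littelmann connected the last two notions through valuations in \cite{CFL1} and \cite{CFL3}. These definitions involve no group, so one may ask which projective varieties they apply to.

The question was first raised for algebras with straightening laws. The early examples were all rational varieties with rational singularities, as Hibi and Watanabe record in \cite{HW}, where they also exhibit non-normal ones. In this paper we ask how much of this rationality is forced by the axioms when the variety is smooth.

\subsection{Cohomological restrictions}
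The restrictions known so far concern the cohomology of the structure sheaf. Extending a result of Buchweitz reported in \cite{DEP}, and using \cite{CV}, Constantinescu, De Negri and Varbaro \cite{CDV} proved that a graded domain with straightening laws has rational singularities as soon as its punctured spectrum does. In particular $H^i(X,\calO_X)=0$ for $i>0$ if the corresponding projective variety $X$ is smooth. They conjectured the same vanishing for every smooth variety with a square-free initial ideal. This was proved for curves in \cite{HTVW} and, in characteristic zero, in all dimensions by Ramkumar \cite{Ram}.

This vanishing also holds for Enriques surfaces and for many varieties of general type, so it does not imply that $X$ is covered by rational curves.

\subsection{LS algebras and rational curves}
We work over $\CC$. Let $A$ be an LS algebra over a poset with bonds $(S,\leq,\bond)$. Each $\tau\in S$ determines a quotient $A_\tau$, the analogue of the coordinate ring of a Schubert subvariety. We call $X=\Proj A$ an \emph{LS variety} if all the $A_\tau$ are domains. This is the notion of flag type of \cite{CFL1} with the system of weights, that is, the torus action, removed. We also allow $S$ to have several minimal elements, and the strata $X_\tau=\Proj A_\tau$ need not be normal.

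\begin{introtheorem}\label{thmA}
Every smooth LS variety is rationally connected. More generally, so is every smooth projective variety that is the image of an LS variety under a morphism.
\end{introtheorem}

For smooth LS varieties this contains the vanishing above. It also shows that they are simply connected, have no non-zero pluricanonical forms and satisfy $\mathrm{CH}_0=\Z$. One cannot replace ``rationally connected'' by ``rational'' (Proposition~\ref{prop_irrational}). Nor is rational connectedness sufficient, even among Fano manifolds.

\begin{introtheorem}\label{thmB}
A Gorenstein LS variety of positive dimension is uniruled. A smooth LS variety of dimension at least two has a pencil whose very general member is a uniruled prime divisor. Consequently, for $n\geq4$, no smooth hypersurface of degree $n$ in $\Pj^n$ is birational to a smooth LS variety.
\end{introtheorem}

\subsection{Comparison with Seshadri stratifications}
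A normal and balanced Seshadri stratification gives a basis of standard monomials, with straightening relations, which is compatible with all strata \cite[Section 15]{CFL2}. If it is of LS-type, then the variety is an LS variety \cite{CFL3} and the theorems above apply. Without the LS condition they fail.

\begin{introtheorem}\label{thmC}
There is a smooth projective threefold of Kodaira dimension zero with a normal and balanced Seshadri stratification.
\end{introtheorem}

So the geometric approach of \cite{CFL2} reaches smooth varieties that the algebraic approach of \cite{CFL1} cannot reach in any embedding. Our threefold is a resolution of an LS variety with terminal singularities. Hence the hypotheses on singularities in Theorems~\ref{thmA} and~\ref{thmB} cannot simply be omitted. We do not know whether the irreducibility of the strata can be.

\subsection{The method}
Among the elements covered by $\tau$, choose $\sigma$ with the largest bond $n$. We show in Section~\ref{section_pencils} that the LS path $\frac1n\sigma+(1-\frac1n)\tau$ gives a rational function on $X_\tau$ whose only pole is a simple one along $X_\sigma$. The path with the two coefficients exchanged is the uniformizer used in the proof of \cite[Theorem 5.1]{CFL1}, and that proof was our starting point.

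In Section~\ref{section_lineBundles} we use such functions to carry both the sections and the top cohomology of a line bundle from any stratum down to a rational curve, where they are incompatible. In Section~\ref{section_consequences} we apply this to the canonical bundle of the base of the maximal rationally connected fibration. The use of that bundle, by way of \cite{GHS} and \cite{BDPP}, is standard. The examples are in Section~\ref{section_Seshadri}.

\section{LS Algebras}\label{section_LS}

This section fixes the notation and lists the facts from \cite{Chi} and \cite{CFL1} that we need. Varieties are reduced and irreducible, and $W^\nor$ denotes the normalization of $W$.

\subsection{LS paths}
Let $S$ be a finite poset with a unique maximal element, all of whose maximal chains have the same length. The length $\ell(\tau)$ of $\tau$ is the length of a maximal chain in $S_{\leq\tau}=\{\sigma\mid\sigma\leq\tau\}$. A set of bonds assigns a positive integer $\bond(\sigma,\tau)$ to each covering $\sigma<\tau$, in such a way that the greatest common divisor of the bonds along a saturated chain depends only on its endpoints.

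An \emph{LS path} of degree $r\in\N$ is a function $\pi:S\to\Q_{\geq0}$, supported on a maximal chain $\sigma_0<\cdots<\sigma_d$, such that
\[
\bond(\sigma_j,\sigma_{j+1})\sum_{i\leq j}\pi(\sigma_i)\in\Z\quad(0\leq j<d),\qquad\sum_i\pi(\sigma_i)=r.
\]
We write $\pi=\sum_\sigma\pi(\sigma)\sigma$. Such a path is uniquely a sum $\pi_1+\cdots+\pi_r$ of LS paths of degree one with $\max\supp\pi_i\leq\min\supp\pi_{i+1}$; this is its \emph{canonical form}. We write $\pi\lsleq\xi$ if $\pi(\sigma)<\xi(\sigma)$ for each $\sigma$ that is maximal among the elements where $\pi$ and $\xi$ differ.

\subsection{LS varieties}
Let $A$ be a graded commutative $\CC$--algebra with an element $p_\pi\in A_1$ for each LS path $\pi$ of degree one. For a path with canonical form $\pi=\pi_1+\cdots+\pi_r$ put $p_\pi=p_{\pi_1}\cdots p_{\pi_r}$. Then $A$ is an \emph{LS algebra} if:
\begin{itemize}
\item[(LS1)] the $p_\pi$ form a basis of $A$;
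\item[(LS2)] any product $p_{\pi_1}\cdots p_{\pi_r}$ is a linear combination of elements $p_\xi$ with $\pi_1+\cdots+\pi_r\lsleq\xi$;
\item[(LS3)] if the supports of the $\pi_i$ lie in one chain, then $p_{\pi_1+\cdots+\pi_r}$ has coefficient $1$ in this combination.
\end{itemize}
It suffices to check (LS2) and (LS3) for products of two generators \cite[Proposition 8]{Chi}. When all bonds are $1$, these are the axioms of a homogeneous algebra with straightening laws on the opposite poset.

For $\tau\in S$ let $I_\tau$ be the ideal generated by the $p_\pi$ with $\supp\pi\not\subseteq S_{\leq\tau}$, and set $A_\tau=A/I_\tau$ and $X_\tau=\Proj A_\tau$. We use three facts.
\begin{itemize}
\item[(F1)] If $\pi\lsleq\xi$ are non-zero LS paths, then $\max\supp\pi\leq\max\supp\xi$ \cite[Lemma 2.9]{CFL1}.
\item[(F2)] $A_\tau$ is an LS algebra over $S_{\leq\tau}$ \cite[Proposition 3.5]{CFL1}. Thus $I_\tau$ is the linear span of the $p_\pi$ that generate it.
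\item[(F3)] $\dim X_\tau=\ell(\tau)$ and, if $\ell(\tau)>0$, then $\deg X_\tau=\sum_\sigma\bond(\sigma,\tau)\deg X_\sigma$, where $\sigma$ runs over the elements covered by $\tau$.
\end{itemize}
For (F3), the proof of \cite[Proposition 2.14]{CFL1} identifies the paths of degree $r$ on a maximal chain with the lattice points in the $r$--th dilate of a lattice simplex. The normalized volume of this simplex is the product of the bonds along the chain, so $\deg X_\tau$ is the sum of these products over the maximal chains of $S_{\leq\tau}$.

In \cite{CFL1} the poset has a unique minimal element. This does not affect (F1)--(F3). Indeed, if a new least element is attached to $S$ by bonds equal to $1$, then $A[x]$ is an LS algebra over the enlarged poset, with $x$ as the new generator.

\begin{definition}
The scheme $X=\Proj A$ is an \emph{LS variety} if $A_\tau$ is a domain for all $\tau\in S$. The subvarieties $X_\tau$ are its \emph{strata}.
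\end{definition}

By (F2), every stratum of an LS variety is an LS variety.

\section{Pencils from LS Paths}\label{section_pencils}

Here we show that every stratum of positive dimension contains a stratum of codimension one which moves in a pencil. We begin with the orders of vanishing of the generators.

Let $X$ be an LS variety and fix $\tau$ with $\ell(\tau)>0$. All computations take place in $A_\tau$. For $\sigma$ covered by $\tau$, the local ring $\calO_{X_\tau,X_\sigma}$ is a one-dimensional domain. For a non-zero homogeneous $g\in A_\tau$, let $\ord_\sigma(g)$ be the length of the quotient of this ring by $g/p_\sigma^{\deg g}$. This integer is additive in $g$, and it is positive exactly when $g\in I_\sigma$.

\begin{lemma}\label{lemma_order}
Let $\pi$ be an LS path of degree one on $S_{\leq\tau}$. Then
\[
\ord_\sigma(p_\pi)\geq\pi(\tau)\ord_\sigma(p_\tau),
\]
with equality if and only if $\supp\pi\subseteq S_{\leq\sigma}\cup\{\tau\}$.
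\end{lemma}
\begin{proof}
We may assume $\pi\neq\tau$. Choose $M>0$ such that $M\pi$ has integer values, and put $k=M\pi(\tau)$ and $\xi_0=M\pi-k\tau$. If $M\pi\lsleq\xi$, then $\xi(\tau)\geq k$. The canonical form of $\xi$ then ends with $k$ copies of $\tau$, and $p_\xi=p_\tau^k\,p_{\xi-k\tau}$. So (LS2) and (LS3) give
\[
p_\pi^M=p_\tau^k\,g,\qquad g=\sum_{\xi_0\lsleq\xi}c_\xi p_\xi,\qquad c_{\xi_0}=1.
\]
This proves the inequality, and equality holds if and only if $g\notin I_\sigma$. If $\supp\xi_0\subseteq S_{\leq\sigma}$, then $g\notin I_\sigma$ by (F2). Otherwise (F1) shows that every $p_\xi$ in the sum lies in $I_\sigma$.
\end{proof}

In \cite{CFL1} the next statement is derived from an effective system of weights. A comparison of degrees makes the weights unnecessary.

\begin{lemma}\label{lemma_divisor}
The zero set of $p_\tau$ in $X_\tau$ is the union of the $X_\sigma$ with $\sigma$ covered by $\tau$. For each such $\sigma$, the ring $\calO_{X_\tau,X_\sigma}$ is a discrete valuation ring and $\ord_\sigma(p_\tau)=\bond(\sigma,\tau)$.
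\end{lemma}
\begin{proof}
Put $n_\sigma=\bond(\sigma,\tau)$ and $e_\sigma=\ord_\sigma(p_\tau)>0$. For the LS path $\eta=(1-\frac1{n_\sigma})\sigma+\frac1{n_\sigma}\tau$, Lemma~\ref{lemma_order} gives $\ord_\sigma(p_\eta)=e_\sigma/n_\sigma$. This is a positive integer, so $e_\sigma\geq n_\sigma$. The $X_\sigma$ are distinct components of the hyperplane section $p_\tau=0$. Hence, by (F3),
\[
\deg X_\tau\geq\sum_\sigma e_\sigma\deg X_\sigma\geq\sum_\sigma n_\sigma\deg X_\sigma=\deg X_\tau.
\]
So there are no other components, and $e_\sigma=n_\sigma$. Now $\ord_\sigma(p_\eta)=1$, which means that $p_\eta/p_\sigma$ generates the maximal ideal of $\calO_{X_\tau,X_\sigma}$.
\end{proof}

\begin{definition}
A prime divisor $Y$ in a projective variety $W$ is \emph{mobile} if $\calO_{W,Y}$ is a discrete valuation ring and there is a rational function $\varphi$ on $W$ that has a simple pole along $Y$ and belongs to $\calO_{W,Y'}$ for every prime divisor $Y'\neq Y$.
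\end{definition}

\begin{proposition}\label{prop_mobile}
Suppose that $\bond(\sigma,\tau)$ is largest among the bonds of the elements covered by $\tau$. Then $X_\sigma$ is mobile in $X_\tau$.
\end{proposition}
\begin{proof}
Let $n=\bond(\sigma,\tau)$, and consider the LS path and the rational function
\[
\zeta=\frac1n\,\sigma+\Big(1-\frac1n\Big)\tau,\qquad\varphi=\frac{p_\zeta}{p_\tau}.
\]
By Lemmas~\ref{lemma_order} and~\ref{lemma_divisor}, the order of $\varphi$ along $X_\sigma$ is $(n-1)-n=-1$. Let $\sigma'\neq\sigma$ be covered by $\tau$, with bond $n'\leq n$. Since $\sigma\in\supp\zeta$ and $\sigma\not\leq\sigma'$, the inequality of Lemma~\ref{lemma_order} is strict, and
\[
\ord_{\sigma'}(p_\zeta)-\ord_{\sigma'}(p_\tau)>-\frac{n'}{n}\geq-1.
\]
The left hand side is an integer, so $\varphi$ lies in the discrete valuation ring $\calO_{X_\tau,X_{\sigma'}}$. Along every remaining prime divisor $p_\tau$ does not vanish identically, so $\varphi$ is regular there too.
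\end{proof}

\section{Line Bundles along a Chain}\label{section_lineBundles}

In this section we attach to each stratum a rational curve that controls both the sections and the top cohomology of all line bundles on the stratum.

A projective variety $W$ of dimension $n$ has a dualizing sheaf $\omega_W$, with functorial isomorphisms $\Hom(\mathcal F,\omega_W)\simeq H^n(W,\mathcal F)^*$ for all coherent $\mathcal F$. It is torsion-free of rank one and satisfies Serre's condition $S_2$, so a rational section of $\omega_W$ that is regular in codimension one is regular. A projective birational morphism $\mu:W'\to W$ of varieties induces an injective trace map $\mu_*\omega_{W'}\to\omega_W$. We refer to \cite[Section 5.5]{KM}; neither normality nor the Cohen--Macaulay property is required.

\begin{lemma}\label{lemma_transfer}
Let $Y$ be a mobile divisor in a projective variety $W$ of dimension $n$, and let $N$ be a line bundle on $W$.
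\begin{itemize}
\item[(a)] If $H^0(W^\nor,N)\neq0$, then $H^0(Y^\nor,N)\neq0$.
\item[(b)] If $H^n(W,N)\neq0$, then $H^{n-1}(Y,N)\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varphi$ be as in the definition of a mobile divisor.

(a) Exactly one prime divisor $Y^*\subseteq W^\nor$ lies over $Y$, and $Y^*\to Y$ is finite and birational. On $W^\nor$ we have $\divi(\varphi)+Y^*\geq0$. Let $s$ be a non-zero section of $N$ on $W^\nor$, and let $k\geq0$ be its order along $Y^*$. Then $\varphi^ks$ is a regular section that does not vanish identically on $Y^*$. Its pull-back by the normalization $Y^\nor\to Y^*$ is non-zero.

(b) By duality there is a non-zero morphism $\theta:N\to\omega_W$. At the generic point of $Y$ both sheaves are invertible; let $k\geq0$ be the order of $\theta$ there. The rational section $\theta'=\varphi^{k+1}\theta$ of $N^{-1}\otimes\omega_W$ has a simple pole along $Y$ and is regular at all other points of codimension one. So its product with any local section of the ideal sheaf $\calI_Y$ is regular in codimension one, and hence regular.

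Thus $\theta'$ defines a morphism $\calI_Y\otimes N\to\omega_W$ which does not extend to $N$. By duality, it is a linear form on the middle term of the exact sequence
\[
H^{n-1}(Y,N)\longrightarrow H^n(W,\calI_Y\otimes N)\longrightarrow H^n(W,N)\longrightarrow0
\]
which does not factor through $H^n(W,N)$. Therefore the first term is not zero.
\end{proof}

\begin{theorem}\label{theorem_curve}
Let $W$ be an LS variety of dimension $n\geq1$. There is a stratum $C\simeq\Pj^1$ of $W$ such that, for every line bundle $N$ on $W$:
\begin{itemize}
\item[(a)] if $H^0(W^\nor,N)\neq0$, then $N\cdot C\geq0$;
\item[(b)] if $H^n(W,N)\neq0$, then $N\cdot C\leq-2$.
\end{itemize}
If all bonds are equal to $1$, then every stratum of dimension one has these properties.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_mobile} there is a chain of strata $W=W_n\supset W_{n-1}\supset\cdots\supset W_0$ in which each term is a mobile divisor of the previous one. If all bonds are $1$, any maximal chain will do. Let $C=W_1$. As the point $W_0$ is mobile in $C$, there is a morphism $C\to\Pj^1$ of degree one. It is finite and birational, hence an isomorphism. Repeated use of Lemma~\ref{lemma_transfer} gives $H^0(C,N)\neq0$ in case (a), and $H^1(C,N)\neq0$ in case (b).
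\end{proof}

\section{Consequences}\label{section_consequences}

We now deduce Theorems~\ref{thmA} and~\ref{thmB}. We need two results from birational geometry.
\begin{itemize}
\item[(B1)] Let $V$ be a smooth projective variety that is not rationally connected. Then there are a smooth projective variety $Z$ of positive dimension that is not uniruled, dense open sets $V^\circ\subseteq V$ and $Z^\circ\subseteq Z$, and a \emph{proper} surjective morphism $r:V^\circ\to Z^\circ$. This is the maximal rationally connected fibration of \cite{Cam} and \cite{KMM}; its base is not uniruled by \cite[Corollary 1.4]{GHS}.
\item[(B2)] If a smooth projective variety $Z$ is not uniruled, then $\omega_Z$ is pseudoeffective \cite{BDPP}. Hence, for every big line bundle $H$ and every $k\geq1$, some positive power of $\omega_Z^k\otimes H$ has a non-zero section.
\end{itemize}

\subsection{Rational connectedness}

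\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $X$ be an LS variety and let $f:X\to V$ be a surjective morphism to a smooth projective variety. Suppose that $V$ is not rationally connected. Take $r:V^\circ\to Z^\circ$ as in (B1) and put $e=\dim Z\geq1$.

\smallskip
\noindent{\bf Step 1.} We find a stratum that is generically finite over $Z$. For $\tau\in S$ consider the proper morphism
\[
h_\tau=r\circ f:\ X_\tau\cap f^{-1}(V^\circ)\longrightarrow Z^\circ.
\]
It is surjective when $X_\tau=X$. Choose $\tau$ minimal such that $h_\tau$ is surjective, and put $W=X_\tau$.

If $\dim W>e$, then every fibre of $h_\tau$ is complete and of positive dimension, so it meets the hyperplane $p_\tau=0$. By Lemma~\ref{lemma_divisor}, $Z^\circ$ is then the union of the closed images of the $h_\sigma$, with $\sigma$ covered by $\tau$. One of these maps is surjective, against the choice of $\tau$. Hence $\dim W=e$ and $h_\tau$ is generically finite. Let $C\subseteq W$ be the curve given by Theorem~\ref{theorem_curve}.

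\smallskip
\noindent{\bf Step 2.} We transport line bundles from $Z$ to $W$. Since $V$ is smooth, $r$ extends to a morphism $U\to Z$ on an open set whose complement has codimension at least two. For a line bundle $B$ on $Z$, the pull-back to $U$ extends uniquely to a line bundle $B_V$ on $V$. Let $B_W$ be the restriction of $f^*B_V$ to $W$. The assignment $B\mapsto B_W$ respects tensor products.

A non-zero section of $B$ pulls back to $U$ and extends to $V$. The induced section of $B_W$ is non-zero because $h_\tau$ is surjective. Now let $H$ be ample on $Z$ and put $N=(\omega_Z)_W$. By (B2) and Theorem~\ref{theorem_curve}(a), we have $k\,N\cdot C+H_W\cdot C\geq0$ for all $k\geq1$. Therefore $N\cdot C\geq0$.

\smallskip
\noindent{\bf Step 3.} We show that $H^e(W,N)\neq0$. The pull-back of $e$--forms from $Z$ to $U$ extends to a morphism of vector bundles $(\omega_Z)_V\to\Omega^e_V$. Let $\mu:\wt W\to W$ be a resolution of singularities. Pulling back forms from $V$ to $\wt W$ gives a morphism
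\[
\mu^*N\longrightarrow\Omega^e_{\wt W}=\omega_{\wt W}.
\]
Over $Z^\circ$ this is the Jacobian of the generically \'etale map $h_\tau\circ\mu$, so it is not zero. The trace map turns it into a non-zero morphism $N\to\omega_W$, and duality gives $H^e(W,N)\neq0$. By Theorem~\ref{theorem_curve}(b) we get $N\cdot C\leq-2$, which contradicts Step 2.
\end{proof}

\subsection{Pencils of uniruled divisors}

\begin{lemma}\label{lemma_Gorenstein}
Let $Y$ be a Gorenstein projective variety that is not uniruled, and let $H$ be ample on $Y$. For every $k\geq1$, some positive power of $\omega_Y^k\otimes H$ has a non-zero section on $Y^\nor$.
\end{lemma}
\begin{proof}
Let $U$ be the smooth locus of $Y^\nor$. Apply (B2) to a resolution that is an isomorphism over $U$. This gives a non-zero section of a power of $\omega_U^k\otimes H$. By duality for the normalization, $\omega_U$ is the pull-back of $\omega_Y$ multiplied by the conductor ideal. So we obtain a section of the same power of $\omega_Y^k\otimes H$ on $U$, and it extends to $Y^\nor$ by normality.
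\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $X$ be a Gorenstein LS variety of dimension $d\geq1$, and let $C$ be the curve of Theorem~\ref{theorem_curve}. Since $H^d(X,\omega_X)\neq0$, we have $\omega_X\cdot C\leq-2$. If $X$ were not uniruled, Lemma~\ref{lemma_Gorenstein} would give $k\,\omega_X\cdot C+H\cdot C\geq0$ for all $k$, which is absurd.

Now let $X$ be smooth with $d\geq2$, and let $H$ be ample on $X$. Let $Y$ be a mobile stratum of codimension one, with function $\varphi$. The fibres of $\varphi$ form a pencil $(Y_t)_{t\in\Pj^1}$ with $Y_\infty=Y$. Each member is Gorenstein, and its dualizing sheaf is the restriction of $N=\omega_X(Y)$. Let $C$ now be the curve that Theorem~\ref{theorem_curve} attaches to $Y$. Then $N\cdot C\leq-2$.

Let $G$ be the normalization of the closure of the graph of $\varphi$ in $X\times\Pj^1$. It is flat and projective over $\Pj^1$. Each fibre $G_t$ is finite over $X$, and $G\to X$ is an isomorphism outside a subset of $X$ of codimension at least two. So $G_\infty$ is irreducible, generically reduced and birational to $Y$. It is reduced, being a Cartier divisor in a normal variety. Hence the general fibre $G_t$ is integral. It is also normal, as $G$ is normal and the characteristic is zero. Thus for general $t$ the divisor $Y_t$ is prime and $G_t=Y_t^\nor$.

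Suppose that uncountably many $Y_t$ are not uniruled, and fix $k\geq1$. By Lemma~\ref{lemma_Gorenstein} there is $m\geq1$ such that $(N^k\otimes H)^m$ has a non-zero section on infinitely many fibres $G_t$. By semicontinuity it has one on $G_\infty$, and hence on $Y^\nor$. So $k\,N\cdot C+H\cdot C\geq0$ for all $k$, a contradiction. This proves the second statement.

Finally, the canonical bundle of a resolution of $G$ is not pseudoeffective over $\Pj^1$. By \cite[Corollary 1.3.3]{BCHM}, $X$ is therefore birational to a Mori fibre space whose base dominates $\Pj^1$. A smooth hypersurface of degree $n$ in $\Pj^n$, $n\geq4$, is birationally superrigid (\cite{IM} for $n=4$, \cite{dF} in general). In particular it is not birational to any Mori fibre space over a base of positive dimension.
\end{proof}

\section{Application to Seshadri Stratifications}\label{section_Seshadri}

In this last section we give the examples that delimit Theorem~\ref{thmA}. We first prove two criteria that reduce their verification to local computations.

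\subsection{Two criteria}
A \emph{Seshadri stratification} of an embedded projective variety $X$, with homogeneous coordinate ring $R$, is a finite family of subvarieties $X_\sigma$, $\sigma\in S$, containing $X$ and ordered by inclusion, together with homogeneous \emph{extremal functions} $f_\sigma\in R$ of positive degree, subject to the following conditions.
\begin{itemize}
\item[(S1)] Each $X_\sigma$ is smooth in codimension one, and covering relations are inclusions of divisors.
\item[(S2)] $f_\sigma$ vanishes on every stratum that does not contain $X_\sigma$.
\item[(S3)] The zero set of $f_\sigma$ in $X_\sigma$ is the union of the strata covered by $X_\sigma$.
\end{itemize}
We recall some results of \cite{CFL2}; see \cite[Section 2]{CFL3} for a summary.
\begin{itemize}
\item[(V1)] Each maximal chain $\calC$ defines a valuation $\nu_\calC$ on the fraction field of $R$, with values in $\Q^\calC$ and with $\nu_\calC(f_\sigma)=\sigma$ for $\sigma\in\calC$. Up to an invertible linear change of coordinates, it is the valuation by successive orders of vanishing along the flag formed by the affine cones over the strata of $\calC$ and the origin.
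\item[(V2)] Each total order refining $S$ defines a quasi-valuation $\nu=\min_\calC\nu_\calC$ on $R$. It has leaves of dimension at most one, and its image $\Gamma$ lies in $\Q^S_{\geq0}$. If $\supp\nu(g)\subseteq\calC$, then $\nu(g)=\nu_\calC(g)$.
\item[(V3)] We have $\nu(g^k)=k\nu(g)$, and $\nu(\prod_{\sigma\in\calC}f_\sigma^{a_\sigma})=\sum a_\sigma\sigma$ for $a_\sigma\in\N$.
\end{itemize}
Let $\Gamma_\calC$ be the monoid of the elements of $\Gamma$ supported on $\calC$. The stratification is \emph{normal} if every $\Gamma_\calC$ is saturated. It is \emph{balanced} if $\Gamma$ does not depend on the total order and each of its elements is the value of one and the same function for all total orders.

\begin{lemma}\label{lemma_Hodge}
Suppose that every $f_\sigma$ has degree one and vanishes to order one along each divisor of $X_\sigma$ occurring in \textup{(S3)}. Then $X$ is an LS variety with all bonds equal to $1$.
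\end{lemma}
\begin{proof}
The $f_\sigma$, $\sigma\in\calC$, are successive uniformizers for the flag in (V1), so the value group of $\nu_\calC$ is $\Z^\calC$. By (V2) and (V3) we get $\Gamma_\calC=\N^\calC$, and the monomials in the $f_\sigma$ supported on chains form a basis of $R$. The same applies to each stratum $X_\rho$. So the basis elements supported on $S_{\leq\rho}$ are linearly independent on $X_\rho$, while the others vanish there by (S2). In particular $I_\rho$ is the prime ideal of $X_\rho$.

Let $\sigma,\sigma'$ be incomparable, and write $f_\sigma f_{\sigma'}=\sum c_{\alpha\beta}f_\alpha f_\beta$ with $\alpha\leq\beta$. Let $\beta$ be minimal among the second indices that occur. The right hand side does not vanish on $X_\beta$, so $\sigma,\sigma'<\beta$. These inequalities then hold for every $\beta$ that occurs, which is (LS2). Condition (LS3) is trivial here.
\end{proof}

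\begin{lemma}\label{lemma_normal}
Suppose that $R$ is normal and that, for each maximal chain $\calC$, every element of the value group $L_\calC$ of $\nu_\calC$ is the value of a rational function having a positive power that is a Laurent monomial in the $f_\sigma$, $\sigma\in\calC$. Then the stratification is normal and balanced.
\end{lemma}
\begin{proof}
By (V2), $\Gamma_\calC\subseteq L_\calC\cap\Q^\calC_{\geq0}$. Take $\gamma$ in this intersection, and let $g$ be as in the hypothesis with $\nu_\calC(g)=\gamma$. By (V1), $g^k=\prod f_\sigma^{k\gamma(\sigma)}$ for some $k\geq1$. The exponents are non-negative, so $g$ is integral over $R$ and $g\in R$. By (V3), $\nu(g)=\gamma$ for every total order. Hence $\Gamma_\calC=L_\calC\cap\Q^\calC_{\geq0}$, and both claims follow.
\end{proof}

\subsection{An irrational LS variety}

\begin{proposition}\label{prop_irrational}
The double cover $X$ of $(\Pj^1)^3$ branched along a general divisor of tridegree $(2,2,2)$ is a smooth LS variety that is not rational.
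\end{proposition}
\begin{proof}
This Fano threefold is irrational by \cite{AB}. Let $[x_i:y_i]$ be coordinates on the $i$--th factor. Write the cover as $w^2=B$, where $(x_1x_2x_3)^2$ has coefficient $1$ in $B$, and embed $X$ by $w$ and the forms of tridegree $(1,1,1)$. For $\varnothing\neq I\subseteq\{1,2,3\}$ put
\[
X_I=\{y_i=0\text{ for }i\notin I\},\qquad f_I=\prod_{i\in I}y_i\prod_{i\notin I}x_i.
\]
As $B$ is general, the schemes $X_I$ are smooth and irreducible. Add the two points over $y_1=y_2=y_3=0$, with extremal functions $w\pm x_1x_2x_3$. The function $f_I$ vanishes on $X_J$ unless $I\subseteq J$, and on $X_I$ it cuts out the reduced divisor $\prod_{i\in I}y_i=0$. So we have a Seshadri stratification to which Lemma~\ref{lemma_Hodge} applies.
\end{proof}

\subsection{A singular LS threefold}
Let $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ be coordinates on $\Pj^5$. Choose general quadratic forms $u_1,u_2,q$ in $a$ and $v_1,v_2,q'$ in $b$, and define
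\[
Z=\{u_1u_2=v_1v_2,\ q=q'\}\subseteq\Pj^5,\qquad\iota(a,b)=(-a,b),\qquad T=Z/\iota.
\]
Let $\Lambda_1,\ldots,\Lambda_4\subseteq\CC^3$ be the four lines $u_1=u_2=0$, and let $\Lambda'_1,\ldots,\Lambda'_4$ be the four lines $v_1=v_2=0$. For $i\in\{1,2\}$ put $\bar\imath=3-i$.

The quartic $u_1u_2=v_1v_2$ is singular exactly along the sixteen lines $\Pj(\Lambda_k\oplus\Lambda'_l)$. The quadrics $q-q'$ form a linear system without base points. By Bertini's theorem, $Z$ is irreducible and its singular locus consists of two points on each of these lines. These points have $a,b\neq0$ and are exchanged by $\iota$. At each of them $u_1,u_2,v_1,v_2,q-q'$ are local coordinates on $\Pj^5$; here and below, forms are tacitly dehomogenized.

The fixed points of $\iota$ on $Z$ are the eight points $(0,\beta)$ with $q'(\beta)=v_1v_2(\beta)=0$ and the eight analogous points $(\alpha,0)$. So $T$ has $32$ singular points, of the following two kinds.
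\begin{itemize}
\item There are sixteen nodes $P_{kl}$, at which $T$ is analytically the hypersurface $u_1u_2=v_1v_2$ in the affine space with coordinates $u_1,u_2,v_1,v_2$.
\item There are sixteen points $P_\beta$, $P'_\alpha$ of type $\CC^3/\pm1$. At $P_\beta$ the coordinates on $\CC^3$ are $a_1,a_2,a_3$, and at $P'_\alpha$ they are $b_1,b_2,b_3$.
\end{itemize}
These singularities are terminal. The sheaf $\omega_Z$ is trivial and $Z\to T$ is \'etale in codimension one, so $2K_T\sim0$. Hence every resolution of $T$ has Kodaira dimension zero.

Let $R_m$ be the space of $\iota$--invariant elements of degree $4m$ in the coordinate ring of $Z$. An invariant monomial of this degree is a product of $2m$ quadratic monomials, each in $a$ alone or in $b$ alone. So $R=\bigoplus R_m$ is generated by $R_1$, and $T=\Proj R$. The ring $R$ is normal because $Z$ is a normal complete intersection.

Let $x_k$ be a quadratic form in $a$ that vanishes on the lines $\Lambda_m$, $m\neq k$, but not on $\Lambda_k$. Define $y_l$ in the same way for the lines $\Lambda'_l$. If $v_j(\beta)=q'(\beta)=0$, let $w_\beta$ be a quadratic form in $b$ that vanishes at the other three points of $v_j=q'=0$ but not at $\beta$. We take the following strata and functions in $R_1$, together with the curves $C'_{il}$ and the points $P'_\alpha$ obtained by exchanging the roles of $a$ and $b$.
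\[
\begin{array}{c|c|c}
\text{stratum}&\text{equations in }Z&\text{function }p_\sigma\\\hline
T& &u_1u_2\\
Y_{ij}&u_i=v_j=0&u_{\bar\imath}\,v_{\bar\jmath}\\
C_{kj}&a\in\Lambda_k,\ v_j=0&x_k\,v_{\bar\jmath}\\
P_{kl}&a\in\Lambda_k,\ b\in\Lambda'_l&x_k\,y_l\\
P_\beta&a=0,\ b=\beta\quad(v_j(\beta)=0)&w_\beta\,v_{\bar\jmath}
\end{array}
\]

\begin{proposition}\label{prop_singular}
With these data, $T$ is an LS variety with all bonds equal to $1$.
\end{proposition}
\begin{proof}
The preimage of $Y_{ij}$ in $Z$ is cut out by $q-q'$ on the join of the conics $u_i=0$ and $v_j=0$. By Bertini's theorem it is irreducible, and smooth away from the fixed points of $\iota$. So $Y_{ij}$ is irreducible and smooth in codimension one. The preimage of $C_{kj}$ is a double cover of the conic $v_j=0$ with covering involution $\iota$, so $C_{kj}$ is isomorphic to this conic.

Next we check (S2). On each curve stratum, either both $u_1,u_2$ or both $v_1,v_2$ vanish, and all four vanish at the $32$ points. This settles the functions of $T$ and $Y_{ij}$. The proper strata on which $v_{\bar\jmath}$ does not vanish are the $Y_{ij}$, the $C_{kj}$, and the $P_\beta$ with $v_j(\beta)=0$. Among these, the factor $x_k$, respectively $w_\beta$, vanishes on those that do not contain $C_{kj}$, respectively $P_\beta$. Finally, $P_{kl}$ lies on all four surfaces and on the curves $C_{kj}$, $C'_{il}$, and $x_ky_l$ vanishes on the other curves and points.

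On $T$, the function $u_1u_2=v_1v_2$ cuts out the four surfaces. On $Y_{ij}$, the function $u_{\bar\imath}v_{\bar\jmath}$ cuts out the eight curves $C_{kj}$, $C'_{il}$. All these multiplicities are one, as the local coordinates at the nodes show. On $C_{kj}$, the form $x_k$ is a non-zero multiple of $q=q'$. So $x_kv_{\bar\jmath}$ cuts out the eight simple points $q'v_{\bar\jmath}=0$ of the conic $v_j=0$, which are the four points $P_\beta$ and the four nodes on $C_{kj}$. This gives (S3) and the rest of (S1), and Lemma~\ref{lemma_Hodge} applies.
\end{proof}

\subsection{A smooth threefold of Kodaira dimension zero}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\wt T\to T$ be the blow-up of the $32$ singular points. It is smooth, of Kodaira dimension zero. The exceptional divisor $E_P$ is a smooth quadric surface if $P$ is a node, and a plane otherwise.

\smallskip
\noindent{\bf Step 1.} The embedding. Let $L$ be the pull-back of $\calO_T(1)$. Choose $m\geq2$ such that $\wt L=L^m(-\sum E_P)$ is ample, and then $c\geq1$ such that
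\[
\wt R=\bigoplus_{k\geq0}H^0(\wt T,\wt L^{ck})
\]
is generated in degree one. This normal ring is the homogeneous coordinate ring of an embedding of $\wt T$. Its component $\wt R_k$ consists of the elements of $R_{mck}$ that vanish to order at least $ck$ along every $E_P$.

\smallskip
\noindent{\bf Step 2.} The stratification. For each stratum $T_\sigma\subseteq T$ of positive dimension we take its strict transform $\wt T_\sigma$ and, for each singular point $P\in T_\sigma$, the intersection $E_{P,\sigma}=E_P\cap\wt T_\sigma$. If $P$ is a node, the $E_{P,\sigma}$ are the quadric, four lines and four points. Otherwise they are the plane, two smooth conics and four points. The local descriptions of $T$ show that the strict transforms are smooth as well.

Let $o=o(P,\sigma)\geq1$ be the order of $t_\sigma=p_\sigma/p_P$ along $E_P$. As extremal functions of $\wt T_\sigma$ and $E_{P,\sigma}$ we take
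\[
f_\sigma=p_\sigma^{mc}\in\wt R_1,\qquad f_{P,\sigma}=\big(p_\sigma\,p_P^{\,mo-1}\big)^c\in\wt R_o.
\]
Indeed, $p_\sigma$ vanishes at all singular points, and $p_P$ vanishes at all of them except $P$. As $m\geq2$, it follows that both functions lie in $\wt R$ as stated, that $f_\sigma$ vanishes on all exceptional divisors, and that $f_{P,\sigma}$ vanishes on all of them except $E_P$. Both vanish on $\wt T_\rho$ when $\sigma\not\leq\rho$. This proves (S2), and (S3) for the strata $\wt T_\sigma$.

The restriction of $f_{P,\sigma}$ to $E_P$ is the $c$--th power of the leading form of $t_\sigma$ at $P$. Up to symmetry and non-zero scalars, these forms are
\[
\begin{array}{c|ccc}
&T&Y_{ij}&C_{kj}\\\hline
P=P_\beta&u_1u_2&u_{\bar\imath}&x_k\\
P=P_{kl}&u_1u_2&u_{\bar\imath}v_{\bar\jmath}&v_{\bar\jmath}
\end{array}
\]
The form $u_1u_2$ cuts out the two conics in the plane, or the four lines in the quadric. The forms in the second column cut out the four point strata on a conic, or the two on a line. Those in the last column do not vanish at the point $E_{P,C_{kj}}$. This completes (S3) and (S1).

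\smallskip
\noindent{\bf Step 3.} The value groups. A maximal chain $\calC$ of strata of $\wt T$ comes from a chain $T\supset Y\supset C\ni P$ of strata of $T$, and has one of the forms
\[
\wt T\supset\wt Y\supset\wt C\supset E_{P,C},\qquad
\wt T\supset\wt Y\supset E_{P,Y}\supset E_{P,C},\qquad
\wt T\supset E_P\supset E_{P,Y}\supset E_{P,C}.
\]
By symmetry we may assume $Y=Y_{ij}$ and $C=C_{kj}$. Put $z_1=x_k$ if $P=P_\beta$, and $z_1=v_{\bar\jmath}$ if $P$ is a node. Put also $z_2=u_{\bar\imath}/z_1$ and $z_3=u_i/z_1$. These are local coordinates on $\wt T$ at the point $E_{P,C}$, in which
\[
E_P=\{z_1=0\},\qquad\wt Y=\{z_3=0\},\qquad\wt C=\{z_2=z_3=0\}.
\]
So $\calC$ is a coordinate flag. Up to units we have
\[
(t_C,t_Y,t_T)=
\begin{cases}
(z_1,\ z_1z_2,\ z_1^2z_2z_3)&\text{if }P=P_\beta,\\
(z_1,\ z_1^2z_2,\ z_1^2z_2z_3)&\text{if }P\text{ is a node}.
\end{cases}
\]
Both exponent matrices are unimodular. Hence there are Laurent monomials in $t_C,t_Y,t_T$ that are successive uniformizers for the flag $\calC$. By (V1), their values and the value of any element of degree one, such as $f_T$, generate $L_\calC$.

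Let $M$ be the group of Laurent monomials in $p_P,p_C,p_Y,p_T$ whose total degree is divisible by $mc$. It is generated by $t_C,t_Y,t_T$ and $f_T$, so it lies in the fraction field of $\wt R$ and $\nu_\calC(M)=L_\calC$. The four extremal functions of $\calC$ belong to $M$ and have linearly independent values. They therefore generate a subgroup of finite index in $M$. So the hypothesis of Lemma~\ref{lemma_normal} holds, and the stratification is normal and balanced.
\end{proof}

\begin{remark}
On $T$ every stratum of codimension one is mobile, but $\omega_T$ is not a line bundle, so Theorem~\ref{theorem_curve} does not apply to it. On $\wt T$ the canonical sheaf is a line bundle, and Theorem~\ref{thmA} shows that $\wt T$ is not the image of any LS variety.
\end{remark}

\end{document}
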